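\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{re}[thm]{Result}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark} \em}{\end{remark}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A Short Proof of Upper Bounds\\ for Cyclotomic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the cyclotomic numbers $(a,b)$ of order $e$ over a field of characteristic $p$ with $q=ek+1$ elements. Do Duc, Leung and Schmidt proved that all of them are at most $3$ if $p^{\ord_k(p)}>14^{k/2}$, and at most $2$ if $k$ is a prime and $p^{\ord_k(p)}>3^{k-1}k$. We give a short proof of a statement containing both results: for every $k$, the condition $p^{\ord_k(p)}>3^{k-1}$ implies $(a,b)\leq 2$. The proof rests on the fact that a real circulant matrix and its transpose have the same row space. It needs no algebraic number theory, no classification of vanishing sums of roots of unity, and no case distinction on $a$, $b$ or $k$.
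\end{abstract}

\noindent 2020 Mathematics Subject Classification 11T22 (primary), 11C20 (secondary)

\section{Introduction and Definitions}

The following notation is used throughout. We fix a prime $p$, a power $q=ek+1$ of $p$ with integers $e,k\geq 2$, and a generator $g$ of $\F_q^*$. We put $\gamma=g^e$ and write $d=\ord_k(p)$ for the multiplicative order of $p$ modulo $k$. Since $\gamma$ has order $k$, we have $\F_p[\gamma]=\F_{p^d}$. The cosets of the group generated by $\gamma$ are
$$C_a=\{g^a,g^a\gamma,\dots,g^a\gamma^{k-1}\},\qquad a\in\Z.$$

\begin{defi}
For integers $a$ and $b$, the \textbf{cyclotomic number} $(a,b)$ of order $e$ counts the elements $x\in C_a$ with $1+x\in C_b$.
\end{defi}

These numbers are a classical tool in the theory of difference sets, see \cite{sto}. We are interested in their size when $p$ is large in terms of $k$. In design theory, the pair $(q,k)$ is called \emph{circular} if all $(a,b)$ are at most $2$. Modisett \cite{mod} showed in 1989 that, for fixed $k$, circularity fails in only finitely many characteristics; we rely on Ke and Kiechle \cite{kk} for an account of this work. Betsumiya, Hirasaka, Komatsu and Munemasa \cite{bet} proved $(a,b)\leq\lceil k/2\rceil$ for odd $p>3k/2-1$ and determined $(0,0)$ for sufficiently large $p$. Constant bounds under explicit conditions on $p$ were obtained by Do Duc, Leung and Schmidt \cite[Main Theorems 1 and 2]{dls}.

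\begin{re}\label{dls}
Let $a,b\in\Z$.
\begin{itemize}
\item[(a)] If $p>(\sqrt{14})^{k/d}$, then $(a,b)\leq 3$.
\item[(b)] If $k$ is a prime and $p>(3^{k-1}k)^{1/d}$, then $(a,b)\leq 2$.
\end{itemize}
\end{re}

Their proof lifts equations from $\F_q$ to a cyclotomic field by means of two norm estimates, one for each part. It then treats five types of cyclotomic numbers in turn, using the classification of short vanishing sums of roots of unity by Conway and Jones. The purpose of this note is to replace all of this by one short argument, which gives slightly more.

\begin{main}
If $p^d>3^{k-1}$, then $(a,b)\leq 2$ for all $a,b\in\Z$.
\end{main}

As $3^{k-1}$ is smaller than both $(\sqrt{14})^k$ and $3^{k-1}k$, this theorem contains both parts of Result \ref{dls}.

\medskip

The model for the proof is the fact behind the word ``circular'': two distinct circles meet in at most two points. The usual proof of this fact with complex numbers uses conjugation, which inverts roots of unity. In Section \ref{equations} we show that, for large $p^d$, a short additive relation between powers of $\gamma$ likewise stays valid when every term is inverted. In Section \ref{bounds} we show that three solutions of $1+x=y$ give a relation which does not.

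Several ingredients come from earlier work. The six-term relation of Section \ref{bounds} is the one used in \cite[Theorem 5.6]{dls}; equivalent forms occur in Modisett's criterion for circularity \cite[Theorem 4]{mod} and in \cite[Section 3]{hou}. Schinzel's determinant inequality is applied to circulant matrices of prime order in \cite[Section 3]{dls}. Controlling the characteristic by a nonzero minor of an integer matrix is also a familiar device, see \cite{bet,lev}. What we add is the comparison of a circulant matrix with its transpose. It works for all $k$, and it removes the need to solve any equation in complex roots of unity. No result of the papers just cited is assumed below.

\medskip

We need one more piece of notation. Let $P$ be the $k\times k$ permutation matrix with $P(w_0,\dots,w_{k-1})^T=(w_1,\dots,w_{k-1},w_0)^T$, so that $P^T=P^{-1}$. The polynomials in $P$ are the \textbf{circulant} matrices. Over $\F_q$ we have
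\begin{equation}\label{eigen}
PX=\gamma X,\quad\text{where } X=(1,\gamma,\dots,\gamma^{k-1})^T.
\end{equation}

\section{A Bound on Determinants}

Call a vector \textbf{elementary} if at most one of its entries is $1$, at most one is $-1$, and all others are $0$. The next result is a special case of Schinzel's inequality \cite{sch}. For $n=1$ it is the classical total unimodularity of incidence matrices of directed graphs. We include the standard argument.

\begin{re}\label{det}
If every row of an $m\times m$ matrix $B$ is a sum of $n$ elementary vectors, then $|\det(B)|\leq n^m$.
\end{re}

\begin{proof}
By linearity in each row, $\det(B)$ is a sum of $n^m$ determinants with elementary rows. Each of these is $0$ or $\pm1$. Indeed, if some row has exactly one nonzero entry, we expand along that row and use induction on $m$. Otherwise all row sums are $0$, and the determinant vanishes.
\end{proof}

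\section{Equations over {\boldmath $\F_q$} and Their Reciprocals}\label{equations}

The following theorem is our substitute for complex conjugation.

\begin{thm}\label{invert}
Let $f(z)=\sum_{i=1}^n(z^{r_i}-z^{s_i})$ with integers $0\leq r_i,s_i\leq k-1$, not necessarily distinct. If $f(\gamma)=0$ and $f(\gamma^{-1})\neq 0$ in $\F_q$, then
$$p^d\leq n^{k-1}.$$
\end{thm}

\begin{proof}
The integer matrix $M=f(P)$ commutes with its transpose $M^T=f(P^{-1})$. Hence $\|Mw\|=\|M^Tw\|$ for all $w\in\R^k$. So $M$ and $M^T$ have the same real kernel, and therefore the same real row space $V$. Put $L=V\cap\Z^k$, and let $L_0\subseteq L$ be the group generated by the rows of $M$. We show that
\begin{equation}\label{index}
p^d\leq [L:L_0]\leq n^{k-1}.
\end{equation}

For the first inequality, consider the additive map $L\to\F_q$, $v\mapsto vX$. By (\ref{eigen}),
$$MX=f(\gamma)X=0\quad\text{and}\quad M^TX=f(\gamma^{-1})X.$$
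Thus the map vanishes on $L_0$, and it sends the rows of $M^T$, which lie in $L$, to the elements $f(\gamma^{-1})\gamma^j$, $0\leq j\leq k-1$. These generate the additive group $f(\gamma^{-1})\F_p[\gamma]$, which has order $p^d$. Hence $[L:L_0]\geq p^d$.

For the second inequality, let $m=\dim V$. We have $1\leq m\leq k-1$, since $M\neq0$ and its row sums are $0$. Choose a nonsingular $m\times m$ submatrix $B$ of $M$. The projection onto the $m$ coordinates given by the columns of $B$ maps $V$ onto $\R^m$, so it is injective on $V$. It takes $L$ into $\Z^m$, and the image of $L_0$ contains the rows of $B$, which generate a subgroup of index $|\det(B)|$ in $\Z^m$. Hence $[L:L_0]\leq|\det(B)|$. The rows of each matrix $P^{r_i}-P^{s_i}$ are elementary, and they remain so when coordinates are deleted. Result \ref{det} now gives $|\det(B)|\leq n^m\leq n^{k-1}$, which proves (\ref{index}).
\end{proof}

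\section{Upper Bounds for Cyclotomic Numbers}\label{bounds}

We now deduce the theorem stated in the introduction.

\begin{main}
If $p^d>3^{k-1}$, then $(a,b)\leq 2$ for all $a,b\in\Z$.
\end{main}

\begin{proof}
Suppose that there are distinct $x_1,x_2,x_3\in C_a$ with $y_i=1+x_i\in C_b$. We read indices modulo $3$. All products $x_iy_j$ lie in $C_{a+b}$, so there are $0\leq r_i,s_i\leq k-1$ with
$$x_iy_{i+1}=g^{a+b}\gamma^{r_i}\quad\text{and}\quad x_{i+1}y_i=g^{a+b}\gamma^{s_i}.$$
Put $f(z)=\sum_{i=1}^3(z^{r_i}-z^{s_i})$. Then
\begin{equation}\label{zero}
g^{a+b}f(\gamma)=\sum_{i=1}^3(x_iy_{i+1}-x_{i+1}y_i)=\sum_{i=1}^3(x_i-x_{i+1})=0,
\end{equation}
whereas
$$g^{-a-b}f(\gamma^{-1})=\sum_{i=1}^3\left(\frac1{x_iy_{i+1}}-\frac1{x_{i+1}y_i}\right)
=\det\begin{pmatrix}1&x_1^{-1}&y_1^{-1}\\ 1&x_2^{-1}&y_2^{-1}\\ 1&x_3^{-1}&y_3^{-1}\end{pmatrix}.$$
Multiplication by $x_iy_i$ turns the $i$th row into $(x_i^2+x_i,\,1+x_i,\,x_i)$. Subtracting the last column from the other two leaves the rows $(x_i^2,1,x_i)$, which give a Vandermonde determinant. Therefore
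\begin{equation}\label{nonzero}
g^{-a-b}f(\gamma^{-1})=\frac{(x_2-x_1)(x_3-x_1)(x_3-x_2)}{x_1x_2x_3\,y_1y_2y_3}\neq0.
\end{equation}
By (\ref{zero}), (\ref{nonzero}) and Theorem \ref{invert} with $n=3$, we get $p^d\leq3^{k-1}$, contrary to the hypothesis.
\end{proof}

\begin{rmk}
The bound $2$ cannot be lowered in general. If $6\mid k$, then both primitive cube roots of unity $\omega\in\F_q$ lie in $C_0$ and satisfy $1+\omega=-\omega^2\in C_0$, so $(0,0)\geq2$.
\end{rmk}

\section{The Case {\boldmath $\varphi(k)$} is Small}

The proofs of the Main Theorem and of Result \ref{dls} are complete, and this section is only a supplement. In \cite[Remark 5.8]{dls}, the bound $(a,b)\leq3$ is also recorded under a condition involving Euler's function $\varphi$, which is weaker than $p^d>3^{k-1}$ when $\varphi(k)/k$ is small. This variant, again with $2$ in place of $3$, follows by combining (\ref{zero}) and (\ref{nonzero}) with the norm argument of \cite[Theorems 3.1 and 4.1]{dls}, which we repeat.

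\begin{thm}
If $p^d>(14k/\varphi(k))^{\varphi(k)/2}$, then $(a,b)\leq2$ for all $a,b\in\Z$.
\end{thm}

\begin{proof}
Suppose that $(a,b)\geq3$, and define $f$ as in Section \ref{bounds}. No condition on $p$ was used for (\ref{zero}) and (\ref{nonzero}), so $f(\gamma)=0$ and $f(\gamma^{-1})\neq0$.

Let $S$ be the sum of the squares of the coefficients of $f$. For each of $\sum z^{r_i}$ and $\sum z^{s_i}$ the corresponding sum is $3$, $5$ or $9$, and $S$ is at most the total of these two numbers. They are not both $9$, since $f=3(z^r-z^s)$ would give $f(\gamma^{-1})=-\gamma^{-r-s}f(\gamma)=0$. Thus $S\leq14$.

Let $\zeta$ be a complex root of unity of order $k$. Both $\gamma$ and $\gamma^{-1}$ are roots of the $k$th cyclotomic polynomial, so $\zeta\mapsto\gamma$ and $\zeta\mapsto\gamma^{-1}$ define ring homomorphisms from $\Z[\zeta]$ onto $\F_{p^d}$. The second shows that $f(\zeta)\neq0$, and the first factors through $\Z[\zeta]/(f(\zeta))$. Since $\sum_{h=0}^{k-1}|f(\zeta^h)|^2=kS$, the AM--GM inequality yields
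$$p^d\leq\bigl|\Z[\zeta]/(f(\zeta))\bigr|=\prod_{\substack{0\leq h<k\\ \gcd(h,k)=1}}|f(\zeta^h)|\leq\left(\frac{14k}{\varphi(k)}\right)^{\varphi(k)/2},$$
a contradiction.
\end{proof}

\begin{rmk}
For the special numbers $(0,0)$, $(0,a)$, $(a,0)$ and $(a,a)$, the paper \cite{dls} contains further statements under still weaker conditions on $p$. We do not reprove those refinements.
\end{rmk}

\end{document}
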